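\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\WF}{\operatorname{WF}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{kor}[thm]{Corollary}

\begin{document}

\title{Space-time geometry from the local algebras\\ of a free quantum field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the isomorphisms between the nets of local von Neumann algebras of two Klein--Gordon fields on smooth, four-dimensional, globally hyperbolic space-times. No state, symmetry or field is assumed to be preserved. Up to the sign of the field and a shift by a classical solution, every isomorphism comes from a conformal diffeomorphism which intertwines the field equations. For a field of given positive mass with conformal coupling, or on vacuum space-times, this map is an isometry. We then show that the algebras in an arbitrarily thin tube around a worldline determine, in the same sense, the whole timelike envelope of the tube. Here we assume that both space-times obey the timelike tube theorem and that light rays separate their points. The timelike tube theorem, known for analytic metrics, is proved for Baire generic smooth metrics.
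\end{abstract}

\section{Introduction}

Algebraic quantum field theory rests on the idea that a theory is specified by its net $O\mapsto\cR(O)$ of local von Neumann algebras, and that fields are only coordinates on this net \cite{Haag}. On a curved background one should therefore be able to read the gravitational field off the net. In his study of quantum fields along worldlines, Keyl \cite[Sec.~10]{Keyl} asks two questions of this kind. Does the quantum theory determine the space-time? Can an observer decide, from the observables available along the worldline, whether he or she is in free fall?

Part of the first question is understood. Commutation relations fix the conformal structure \cite{Keyl96,Keyl98,Woll}. The known ways of getting further use more than the net. One can take distinguished states and their modular objects \cite{BDFS,SuWh}, or the two-point function of a given field \cite{SAK,MT}. Fields can be extracted from a net with the help of a Hamiltonian \cite{FH}. Weiner's algebraic version of Haag's theorem \cite{Weiner} compares Poincar\'e covariant nets in their vacuum sectors. Fewster \cite{Fewster} finds the automorphisms of the free field which act naturally on all space-times at once. For two given nets without symmetry the difficulty is that an isomorphism of von Neumann algebras has no apparent reason to be linear in the field.

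We will show that it is, up to a shift, nevertheless linear. Consider the field equation $(\Box_g-V)\Phi=0$, where $V$ is a smooth real function, for example $V=m^2+\xi R_g$ with the scalar curvature $R_g$. Put
\begin{equation}\label{eq:mass}
 \fm=\bigl(V-\tfrac16R_g\bigr)\,g .
\end{equation}
Our first main result (Theorem \ref{thm:rigid}) says that \emph{two such nets are isomorphic if and only if there is a conformal diffeomorphism which preserves the time orientation and the tensor $\fm$}, and it lists all isomorphisms. It holds on every smooth globally hyperbolic space-time of dimension four. For conformal coupling $\fm=m^2g$, so that for $m>0$ the net contains the metric, and with it the proper time and acceleration of every observer. For minimal coupling the answer to both of Keyl's questions is in general negative, and (\ref{eq:mass}) describes the ambiguity exactly.

The proof localizes observables on Cantor sets in a Cauchy surface. The field can be smeared over suitable sets of measure zero, but its conjugate momentum cannot. Hence the net singles out the abelian algebra of the field on each spacelike hypersurface. Locally, the Weyl operators are then the only unitaries in this algebra, up to a phase, which normalize all local algebras. Sets of small measure were used in a related way by Tsirelson \cite{Tsi} to distinguish Gaussian product systems.

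The second main result concerns an observer who never leaves a thin tube $U$ around a worldline. The timelike tube theorem \cite{Borchers,Araki2,Stroh,SW1,SW2} says, for analytic space-times, that the observables in $U$ generate those of a much larger region, the timelike envelope; see \cite{Witten} for its role in the description of observers. It does not say how to find the points of that region, or its metric, when these are unknown. We prove that \emph{every isomorphism between the nets of two tubes extends to their envelopes} (Theorem \ref{thm:extend}), provided the timelike tube theorem holds in both space-times and light rays separate points. The last condition is automatic if the Cauchy surfaces are not compact.

Strohmaier and Witten \cite{SW1} point out that the timelike tube theorem on smooth space-times is an open problem even for the Klein--Gordon field. The underlying unique continuation property can fail for smooth potentials \cite{AB,LLZ}. We show that the theorem holds for a residual set of smooth metrics (Theorem \ref{thm:generic}), so the reconstruction is not confined to the analytic category.

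Theorem \ref{thm:extend} borrows from the boundary control method \cite{BK} the idea of isolating a point by means of overlapping domains of influence. In classical inverse problems, a time-dependent geometry has been recovered from measurements near a worldline by means of nonlinear interactions \cite{KLU}. For linear waves and boundary data, results under analyticity in time, under curvature bounds, and of a semiglobal nature can be found in \cite{Eskin,AFO,ORS}. Our data are different, since the von Neumann algebras also carry the topology defined by the quantum fluctuations.

Section \ref{sec:free} collects known facts about the free field. Weyl operators are characterized in Section \ref{sec:weyl}, and isomorphisms are classified in Section \ref{sec:iso}. Section \ref{sec:examples} contains consequences and an example. Sections \ref{sec:tubes} and \ref{sec:lab} treat timelike tubes and the reconstruction of the envelope, and Section \ref{sec:concl} discusses the scope of the results. Two lemmas from causality theory are proved in the Appendix.

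\section{The free scalar field}\label{sec:free}

A \emph{model} $(M,g,V,\omega)$ consists of a connected, time-oriented, smooth, globally hyperbolic space-time $(M,g)$ of signature $(-+++)$, a function $V\in C^\infty(M,\bR)$, and a quasi-free Hadamard state $\omega$ for $P=\Box_g-V$. Test functions and solutions are real. Cauchy surfaces are smooth and spacelike. There is a foliation by such surfaces, and each compact acausal spacelike hypersurface with boundary is contained in one \cite{BS1,BS2}. We write $J(A)=J^+(A)\cup J^-(A)$ and $I(p,q)=I^+(p)\cap I^-(q)$. The letter $O$ always denotes a relatively compact open set, and $A\Subset U$ means that $\overline A$ is a compact subset of $U$.

Let $G=G^+-G^-$ be the difference of the retarded and the advanced Green operator. The space $G\cD(M)$ of smooth solutions with compactly supported Cauchy data has the symplectic form
\begin{equation}\label{eq:sigma}
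 \sigma(u,v)=\int_\Sigma(u\,\partial_nv-v\,\partial_nu),\qquad
 \sigma(Gf,v)=\int_Mfv .
\end{equation}
The state embeds $G\cD(M)$ real linearly into a complex Hilbert space $\cK$, such that $\sigma=\operatorname{Im}\langle\cdot,\cdot\rangle$. Its GNS space is the Fock space over $\cK$, with vacuum $\Psi_0$. The Weyl operators $W(k)$, $k\in\cK$, act irreducibly, depend strongly continuously on $k$, and satisfy
\begin{equation}\label{eq:weyl}
 W(k)W(h)=e^{-i\sigma(k,h)/2}W(k+h),\qquad
 \langle\Psi_0,W(k)\Psi_0\rangle=e^{-\|k\|^2/4}.
\end{equation}
For a closed real subspace $X\subset\cK$ put $\cR(X)=\{W(k)\mid k\in X\}''$. Every Weyl operator normalizes every $\cR(X)$. By Araki's duality theorem \cite{Araki1}, $\cR(X)'=\cR(X')$, where $X'$ is the $\sigma$-orthogonal space. Consequently $X\mapsto\cR(X)$ takes intersections to intersections and closed spans to generated von Neumann algebras, and $W(k)\in\cR(X)$ only if $k\in X$.

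The net is given by
\[
 \cK(O)=\overline{G\cD(O)},\qquad\cR(O)=\cR(\cK(O)).
\]
By partitions of unity it is additive: if $O=\bigcup O_i$, the $\cK(O_i)$ span a dense subspace of $\cK(O)$. For compact $C$ and arbitrary open $U$ we set
\[
 \cK(C)=\bigcap_{O\supset C}\cK(O),\qquad
 \cS(U)=\bigcup_{O\Subset U}\cK(O),\qquad
 \fA(U)=\bigcup_{O\Subset U}\cR(O).
\]

The Hadamard condition enters through two results of Verch \cite[Prop.~3.5, Thm.~3.6]{Verch}. First, on smooth solutions whose Cauchy data are supported in a fixed compact subset of a Cauchy surface, the norm of $\cK$ is equivalent to the $H^{1/2}\oplus H^{-1/2}$ norm of the data. Second, any two quasi-free Hadamard states are quasi-equivalent on the Weyl algebra of each $O$. The first result has the following consequences.

\begin{lem}\label{lem:basic}
Let $\Sigma$ be a Cauchy surface and $C\subset\Sigma$ compact.
\begin{enumerate}
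\item $\cS(M)$ is the space of distributional solutions with compactly supported data in $H^{1/2}\oplus H^{-1/2}$ on $\Sigma$. Elements of $\cK(O)$ are supported in $J(\overline O)$. A solution $u\in\cS(M)$ belongs to $\cK(O)'$ if and only if it vanishes on $O$.
\item $\cK(C)$ consists of the $u\in\cS(M)$ with data supported in $C$. On it the two norms are equivalent.
\item Each continuous linear functional on $\cK(C)$ has the form $\sigma(\cdot,u)$, where $u\in\cS(M)$ has data in a prescribed neighbourhood of $C$. Each continuous linear functional on $\cK(O)$ has the form $\sigma(\cdot,u)$ with $u\in\cS(M)$.
\end{enumerate}
\end{lem}

\begin{proof}
Solutions in $G\cD(O)$ are supported in $J(\overline O)$, which meets $\Sigma$ in a compact set. These sets shrink to $C$ as $O$ does. Conversely, a smooth solution $u$ with data compactly supported in $O\cap\Sigma$ equals $GP(\chi u)$, where $\chi$ rises from $0$ to $1$ so close to $\Sigma$ that $P(\chi u)\in\cD(O)$. Items 1 and 2 now follow from the equivalence of norms, mollification of data, and (\ref{eq:sigma}). Item 3 follows from the Hahn--Banach theorem, the duality of $H^{1/2}$ and $H^{-1/2}$, and a cutoff.
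\end{proof}

We also need three standard facts about singularities; see \cite[Secs.~6.1, 6.5]{DH} and \cite[Sec.~5.1]{Duis}.
\begin{itemize}
\item[(S1)] The wave front set of a solution consists of null covectors and is invariant under the null geodesic flow.
\item[(S2)] The singular support of the kernel of $G$ is the set of pairs of points on a common null geodesic, including the diagonal.
\item[(S3)] If $u$ has data $(0,a)$ on $\Sigma$ and $(z,\xi)\in\WF(a)$, then \emph{both} null covectors at $z$ which restrict to $\xi$ lie in $\WF(u)$.
\end{itemize}
The last one expresses that $a\mapsto u$ is the sum of two elliptic Fourier integral operators, one for each half of the light cone.

\section{An algebraic characterization of Weyl operators}\label{sec:weyl}

Let $B$ be a relatively compact open subset of a Cauchy surface $\Sigma$. Denote by $L(B)\subset\cK$ the closure of the space of solutions with data $(0,a)$, $a\in\cD(B)$. By (\ref{eq:sigma}), $\cR(L(B))$ is the abelian algebra generated by the restriction of the field to $B$. The next lemma expresses it in terms of the net.

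\begin{lem}\label{lem:cantor}
$L(B)$ is the closed span of the spaces $\cK(C)$, where $C$ runs through the compact subsets of $B$ of three-dimensional measure zero.
\end{lem}

\begin{proof}
A function in $H^{1/2}$ which is supported in a null set vanishes. Thus the elements of $\cK(C)$ have data $(0,a)$, and mollification gives $\cK(C)\subset L(B)$.

For the converse it suffices to approximate $(0,a)$ when $a\in\cD(B)$ is supported in a chart. The middle-thirds Cantor measure $\nu_0$ on $\bR$ has finite $s$-energy for $0<s<\log2/\log3$, that is, $\int|\hat\nu_0(\xi)|^2|\xi|^{s-1}d\xi<\infty$. So if $\chi\in\cD(\bR^2)$ has integral one, $\nu=\nu_0\otimes\chi$ lies in $H^{-1/2}(\bR^3)$ and its support is a compact null set. Put $\nu_\epsilon=\epsilon^{-3}\nu(\cdot/\epsilon)$. The integral
\[
 a*\nu_\epsilon=\int a(y)\,\nu_\epsilon(\cdot-y)\,dy
\]
converges in $H^{-1/2}$. For small $\epsilon$ its integrands are supported in compact null subsets of $B$. Hence $(0,a*\nu_\epsilon)$ lies in the closed span, and $a*\nu_\epsilon\to a$ in $\cD(B)$.
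\end{proof}

\begin{prop}\label{prop:weyl}
Let $U\subset M$ be open and $x\in\Sigma\cap U$. Every open $B\subset\Sigma$ in a sufficiently small neighbourhood of $x$ has the following property. If $A\in\cR(L(B))$ is unitary and $A\cR(O)A^*=\cR(O)$ for all $O\Subset U$, then $A$ is a multiple of $W(k)$ for some $k\in L(B)$.
\end{prop}

\begin{proof}
Choose a Cauchy surface $\Sigma'$ which passes so closely in the future of $x$ that $J^+(x)\cap J^-(\Sigma')$ lies in a convex normal neighbourhood contained in $U$. Different null geodesics through $x$ then meet $\Sigma'$ at different points. A nonzero $(z,\xi)\in T^*\Sigma$ determines two null geodesics as in (S3). By compactness of the cosphere at $x$, there is $\delta>0$ such that, if $B$ is close enough to $x$ and $z\in\overline B$, these two geodesics meet $\Sigma'$ at distance at least $\delta$ from each other. We may also assume that $\overline B$ has a compact neighbourhood $C_0$ in $\Sigma$ with $J(C_0)\cap\Sigma'\subset U$.

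We claim that each $y\in\Sigma'\cap U$ has a neighbourhood $O_y\Subset U$ with
\begin{equation}\label{eq:trans}
 L(B)\cap\cK(O_y)=\{0\}.
\end{equation}
Let $Q_r\subset\Sigma'$ be the closed ball of small radius $r<\delta/2$ around $y$, and let $N_r=L(B)\cap\cK(Q_r)$. A solution in $N_r$ has data $(0,a)$ on $\Sigma$ with $\supp a\subset\overline B$, and it vanishes near $\Sigma'\setminus Q_r$. By (S1), (S3) and the choice of $\delta$, $a$ is smooth. The closed graph theorem gives $\|a\|_{L^2}\le c\|a\|_{H^{-1/2}}$ on $N_r$, so $N_r$ is finite dimensional by Rellich's theorem. As $r\downarrow0$ these spaces decrease to $\{0\}$, because no nonzero element of $H^{\pm1/2}(\bR^3)$ is supported at a point. Thus $N_r=\{0\}$ for some $r>0$. Any $O_y$ with $J(\overline{O_y})\cap\Sigma'\subset Q_r$ satisfies (\ref{eq:trans}).

Consider now $c(h)=W(h)AW(h)^*A^*$. It lies in $\cR(L(B))$ for all $h\in\cK$, since $W(h)$ normalizes this algebra. For $h\in\cK(O_y)$ it also lies in $\cR(O_y)$, since $A$ normalizes $\cR(O_y)$. By (\ref{eq:trans}) it is then a scalar.

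The $h\in\cK$ for which $c(h)$ is a scalar form a closed subgroup. A partition of unity on $\Sigma'$ shows that this subgroup contains $\cK(C_0)$. It contains $L(B)'$ as well, and $\cK(C_0)+L(B)'=\cK$ by Lemma \ref{lem:basic}.3, applied to $C=\overline B$. So $c$ is a continuous character of $\cK$, and $c(h)=e^{-i\sigma(h,k)}$ for some $k\in\cK$. It follows that $W(k)^*A$ commutes with all Weyl operators and is a scalar. Finally $W(k)\in\cR(L(B))$ gives $k\in L(B)$.
\end{proof}

\section{Isomorphisms of nets}\label{sec:iso}

From now on we compare two models, distinguished by the indices $1$ and $2$.

\begin{defi}
Let $U_j\subset M_j$ be nonempty, open and connected. An \emph{isomorphism of the nets over $U_1$ and $U_2$} consists of a homeomorphism $F:U_1\to U_2$ and a $*$-isomorphism $\theta:\fA_1(U_1)\to\fA_2(U_2)$ such that
\[
 \theta\bigl(\cR_1(O)\bigr)=\cR_2\bigl(F(O)\bigr)\qquad\text{for all }O\Subset U_1 .
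\]
\end{defi}

The map $F$ only serves to match the labels of the algebras. On each $\cR_1(O)$ the map $\theta$ is automatically normal, hence strongly continuous on bounded sets. We call a solution on $U_1$ \emph{locally of finite norm} if it agrees on each $O\Subset U_1$ with an element of $\cS_1(M_1)$.

\begin{thm}\label{thm:rigid}
Let $(F,\theta)$ be an isomorphism of the nets over $U_1$ and $U_2$.
\begin{enumerate}
\item $F$ is a smooth diffeomorphism which preserves the time orientation, and there is a smooth function $\Omega>0$ with
\[
 F^*g_2=\Omega^2g_1,\qquad F^*\fm_2=\fm_1 .
\]
\item There are a sign $\kappa=\pm1$ and a solution $\lambda$ of $P_1\lambda=0$ on $U_1$, locally of finite norm, such that for all $f\in\cD(U_1)$
\begin{equation}\label{eq:form}
 \theta\bigl(W(G_1f)\bigr)=e^{i\lambda(f)}\,W(\kappa\,G_2\hat f),\qquad
 \hat f=(\Omega^{-3}f)\circ F^{-1}.
\end{equation}
\item On $U_1\times U_1$ the kernels satisfy $G_1(x,y)=\Omega(x)\Omega(y)\,G_2(Fx,Fy)$.
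\end{enumerate}
Conversely, if $U_j=M_j$, every choice of $F$, $\kappa$ and $\lambda$ as in items 1 and 2 defines an isomorphism by (\ref{eq:form}).
\end{thm}

The proof has three steps. The first recovers the conformal structure from commutation relations, in the spirit of \cite{Keyl96,Keyl98}. It has to allow for the commutator to vanish at timelike separation.

\begin{lem}\label{lem:conf}
$F$ is a smooth conformal diffeomorphism.
\end{lem}

\begin{proof}
Two algebras $\cR(O)$ and $\cR(O')$ commute if and only if $G$ vanishes on $O\times O'$. So $F\times F$ maps $U_1^2\setminus\supp G_1$ onto $U_2^2\setminus\supp G_2$. By (S2) the complement of $\supp G$ is the disjoint union of three open sets. One consists of all causally unrelated pairs. The other two consist of pairs with $x\ll y$ and with $y\ll x$ respectively, and they are exchanged by $(x,y)\mapsto(y,x)$.

In a small causally convex neighbourhood of a point, $x$ and $y$ are causally unrelated exactly if $\exp_x^{-1}y$ is a nonzero spacelike vector. Such vectors form a connected cone. An unrelated pair $(x,y)$ close to $(x_0,x_0)\in U_1^2$ can therefore be joined to $(y,x)$ by a path of unrelated pairs in $U_1^2$. The image path joins $(Fx,Fy)$ to $(Fy,Fx)$ outside $\supp G_2$. Hence $Fx$ and $Fy$ are unrelated. The same argument applies to $F^{-1}$.

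Near the diagonal, $F\times F$ thus preserves the set of causally related pairs, and so also its interior, the set of chronologically related pairs. Since the future cone and $U_1$ are connected, $F$ either locally preserves $\ll$ everywhere or locally reverses it everywhere. After a possible change of one time orientation, $F$ and $F^{-1}$ preserve future directed continuous timelike curves. By the theorem of Hawking and Malament \cite{HKM,Mal}, such a bijection is a smooth conformal diffeomorphism.
\end{proof}

Call an open subset $B\Subset U_1$ of a Cauchy surface $\Sigma_1$ \emph{admissible} if $F(B)$ lies in a Cauchy surface $\Sigma_2$ of $M_2$ and has the property in Proposition \ref{prop:weyl} with respect to $U_2$. Small pieces of a spacelike hypersurface are acausal, by strong causality. Hence each point of $\Sigma_1\cap U_1$ has an admissible neighbourhood in $\Sigma_1$. Open subsets of admissible sets are admissible.

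\begin{prop}\label{prop:linear}
There are a linear symplectic bijection $S:\cS_1(U_1)\to\cS_2(U_2)$ and a real linear functional $\lambda_0$ with
\[
 \theta(W(k))=e^{i\lambda_0(k)}W(Sk).
\]
For $O\Subset U_1$, $S$ is a topological isomorphism of $\cK_1(O)$ onto $\cK_2(F(O))$, and $\lambda_0$ is continuous on $\cK_1(O)$. For admissible $B$ we have $SL_1(B)=L_2(F(B))$.
\end{prop}

\begin{proof}
Taking intersections, we see that $\theta$ maps $\cR(\cK_1(C))$ onto $\cR(\cK_2(F(C)))$ for compact $C\subset U_1$. The diffeomorphism $F$ preserves null sets in hypersurfaces. By Lemma \ref{lem:cantor}, $\theta$ therefore maps $\cR(L_1(B))$ onto $\cR(L_2(F(B)))$ if $B$ is admissible. For $k\in L_1(B)$ the unitary $\theta(W(k))$ normalizes all $\cR_2(O)$, $O\Subset U_2$. By Proposition \ref{prop:weyl} it is a multiple of a Weyl operator.

Fix $O\Subset U_1$. The $k\in\cK_1(O)$ for which $\theta(W(k))$ has the form $c(k)W(Sk)$ form a subgroup. Suppose that a sequence $k_n$ in this subgroup converges. Then the vectors $c(k_n)W(Sk_n)\Psi_0$ converge. Their scalar products have modulus $\exp(-\|Sk_n-Sk_m\|^2/4)$. So $Sk_n$ converges, and then $c(k_n)$ converges too. The subgroup is thus closed, and $S$ and $c$ are continuous on it.

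The spaces $L_1(B)$ with admissible $B\subset O$ span a dense subspace of $\cK_1(O)$. Indeed, if $u\in\cS_1(M_1)$ is $\sigma$-orthogonal to all of them, its restriction to each leaf of a Cauchy foliation vanishes in $O$. Hence $u$ vanishes on $O$, and Lemma \ref{lem:basic}.3 applies. The subgroup is therefore all of $\cK_1(O)$.

By (\ref{eq:weyl}), $S$ is additive, hence linear, it is symplectic, and $c$ is a continuous character. Since $W(k)\in\cR(X)$ implies $k\in X$, $S$ maps $\cK_1(O)$ into $\cK_2(F(O))$ and $L_1(B)$ into $L_2(F(B))$. The same reasoning for $(F^{-1},\theta^{-1})$ gives the inverse of $S$ and the opposite inclusions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
Write $F^*g_2=\Omega^2g_1$. For $u\in\cS_1(U_1)$ define the distribution $Tu=\Omega\cdot(Su)\circ F$ on $U_1$. Conformal covariance of $\Box_g-R_g/6$ gives
\[
 (\Box_{g_1}-\tilde V)Tu=0,\qquad
 \tilde V-\tfrac16R_{g_1}=\Omega^2\,\bigl(V_2-\tfrac16R_{g_2}\bigr)\circ F .
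\]
If $B$ is admissible, $u|_B=0$ is equivalent to $u\in L_1(B)'$, hence to $Su\in L_2(F(B))'$, hence to $(Tu)|_B=0$.

We show that $T$ is a multiplication operator. Let $x\in U_1$ and let $u_0\in\cS_1(U_1)$ be smooth and positive on a neighbourhood $N\subset U_1$ of $x$. Let $u\in\cS_1(U_1)$ be smooth, $B\subset N$ admissible, and $z\in B$. Put $\beta=u(z)/u_0(z)$. Let $\chi_r$ be a rescaled cutoff on $B$, equal to one on the coordinate ball $B_r(z)$ and supported in $B_{2r}(z)$. The function $b_r=\chi_r\,(u-\beta u_0)|_B$ has $L^2$ norm $O(r^{5/2})$ and $H^1$ norm $O(r^{3/2})$. The solution $v_r$ with data $(b_r,0)$ therefore satisfies $\|v_r\|=O(r^2)$. On $B_r(z)$ we have $Tv_r=Tu-\beta Tu_0$. Continuity of $S$ and the equivalence of norms on $\Sigma_2$ yield
\[
 \int_{B_r(z)}|Tu-\beta\,Tu_0|^2=O(r^4).
\]
Dividing by $r^3$, we find $Tu=(u/u_0)Tu_0$ at all common Lebesgue points of the two restrictions. This applies to every leaf of a Cauchy foliation. Distributions whose wave front set contains only null covectors are determined by their restrictions to the leaves. So
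\[
 Tu=\kappa u\ \text{ on }N,\qquad\kappa=Tu_0/u_0 .
\]

The two field equations now give the distributional identity
\[
 2g_1(\nabla\kappa,\nabla u)+u\,\bigl(\Box_{g_1}\kappa+(V_1-\tilde V)\kappa\bigr)=0 .
\]
By prescribing Cauchy data we find five smooth solutions $u$ whose 1-jets $(u,du)$ are linearly independent near $x$. It follows that $d\kappa=0$ and $(V_1-\tilde V)\kappa=0$ near $x$.

If $u,v$ are smooth with data supported in an admissible $B$ close to $x$, then $Su$ and $Sv$ have data supported in $F(B)$. Evaluating (\ref{eq:sigma}) on $\Sigma_2$ gives
\[
 \sigma_1(u,v)=\sigma_2(Su,Sv)=\pm\kappa^2\sigma_1(u,v),
\]
with the upper sign exactly if $F$ preserves the time orientation. Hence it does, $\kappa=\pm1$, and $V_1=\tilde V$. This proves item 1. By connectedness and continuity, with one sign $\kappa$,
\begin{equation}\label{eq:Su}
 (Su)\circ F=\kappa\,\Omega^{-1}u\quad\text{on }U_1,\qquad u\in\cS_1(U_1).
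\end{equation}

Let $f\in\cD(U_1)$. For $u\in\cS_1(U_1)$, equations (\ref{eq:sigma}) and (\ref{eq:Su}) give
\[
 \sigma_2(\kappa G_2\hat f,Su)=\sigma_1(G_1f,u)=\sigma_2(SG_1f,Su).
\]
Thus $SG_1f-\kappa G_2\hat f$ vanishes on $U_2$. If $f$ is supported close to a point $x$, the data of this solution on a Cauchy surface through $F(x)$ are supported in $U_2$, so it vanishes everywhere. A partition of unity gives $SG_1f=\kappa G_2\hat f$ for all $f$. With $\lambda(f)=\lambda_0(G_1f)$ and Lemma \ref{lem:basic}.3 this is item 2. Item 3 is (\ref{eq:Su}) for $u=G_1f$.

For the converse, $G_1f\mapsto\kappa G_2\hat f$ is a symplectic isomorphism. It pulls $\omega_2$ back to a quasi-free Hadamard state, because the wave front set criterion of \cite{Rad} is conformally invariant. By local quasi-equivalence the induced map of Weyl algebras extends to each $\cR_1(O)$. The factor $e^{i\lambda(f)}$ is implemented on $\cR_1(O)$ by a Weyl operator.
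\end{proof}

\section{Metric, acceleration and a simple example}\label{sec:examples}

Let $V_j=m^2+\xi R_{g_j}$ with the same $m>0$ and $\xi$ in both models.

\begin{kor}\label{kor:metric}
Assume that $\xi=1/6$, or that both metrics have vanishing scalar curvature. Then the map $F$ in any isomorphism of nets is an isometry. In particular it preserves the proper time and the acceleration of every worldline in $U_1$.
\end{kor}

\begin{proof}
In both cases $\fm_j=m^2g_j$.
\end{proof}

In Minkowski space the theorem also shows that the nets of two different masses are not isomorphic with $F=\mathrm{id}$ over any open set, however small. In contrast, the algebras of double cones based in a bounded part of one hyperplane can be identified for all masses \cite{EF}.

Another consequence concerns geometric modular flows. Suppose that an automorphism of $\cR(O)$, with $O$ connected, permutes the local subalgebras according to a homeomorphism of $O$. Smooth flows of this kind are known to be conformal under suitable assumptions \cite{Keyl93,Sorce}. For the massive free field in Minkowski space we obtain that the homeomorphism is the restriction of a Poincar\'e transformation, whichever state the flow comes from.

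The hypothesis of Corollary \ref{kor:metric} cannot be dropped. Let $\xi=0$, let $M_1=M_2$ be the half space $t>0$ in $\bR^4$, let $g_1$ be the Minkowski metric, and let
\[
 g_2=\Omega^2g_1,\qquad\Omega(t)=\tanh\bigl(mt/\sqrt2\bigr).
\]
Then $R_{g_2}=6\Omega''/\Omega^3$ and $\Omega''=-m^2\Omega(1-\Omega^2)$, so that
\[
 \fm_2=\bigl(m^2\Omega^2-\Omega''/\Omega\bigr)g_1=m^2g_1=\fm_1 .
\]
The minimally coupled field of mass $m$ thus has the same net on a flat space-time and on an expanding universe with a big bang. A straight worldline with nonzero velocity is freely falling in the first and accelerated in the second.

\section{Timelike tubes}\label{sec:tubes}

A \emph{timelike curve} will be a smooth, future directed timelike map $\gamma:[0,1]\to M$. Its \emph{diamond} is $D(\gamma)=I(\gamma(0),\gamma(1))$. We call $\gamma$ \emph{echo-free} if no null geodesic joins two different points of $\gamma$. We call it \emph{short} if it lies in a causally convex open subset of a convex normal neighbourhood. Short curves are echo-free. The next lemma is proved in the Appendix.

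\begin{lem}\label{lem:sat}
For an open set $Y\subset M$ the following conditions are equivalent. If they hold, $Y$ is called \emph{saturated}.
\begin{enumerate}
\item[(a)] If $\rho$ is smooth near $x$, $d\rho(x)$ is nonzero and spacelike, and $Y$ contains all points near $x$ with $\rho<\rho(x)$, then $x\in Y$.
\item[(b)] $Y$ contains the diamond of every echo-free timelike curve in $Y$.
\item[(c)] $Y$ contains the diamond of every short timelike curve in $Y$.
\end{enumerate}
If $Y$ is saturated and $M\setminus Y$ is, near a point $y$, contained in a single null geodesic, then $y\in Y$.
\end{lem}

For open $U$ put $U^{(0)}=U$, and let $U^{(n+1)}$ be the union of $U^{(n)}$ with the diamonds of all short curves in $U^{(n)}$. The \emph{envelope}
\[
 E(U)=\bigcup_nU^{(n)}
\]
is the smallest saturated set containing $U$. It contains the timelike envelope of \cite{SW1,SW2}, which is swept out by deforming timelike curves in $U$ through timelike curves with fixed endpoints. Indeed, the parameters for which the deformed curve lies in $E(U)$ form an open set. This set is also closed, because each interior point of a limit curve lies in the diamond of a short segment of a nearby curve.

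\begin{defi}
A model has the \emph{tube property} if $M\setminus\supp u$ is saturated for all $u\in\cS(M)$.
\end{defi}

This condition does not depend on $\omega$. It holds if $g$ and $V$ are analytic, by (a) and Holmgren's theorem \cite[Thm.~8.6.5]{Hor}. As in \cite{Stroh}, it gives the timelike tube theorem by duality.

\begin{prop}\label{prop:tube}
Assume the tube property.
\begin{enumerate}
\item If $\gamma$ is echo-free and $N$ is open with $\gamma((0,1))\subset N\subset D(\gamma)$, then $\cK(N)=\cK(D(\gamma))$.
\item For each $O\Subset E(U)$ there is $O'\Subset U$ with $\cK(O)\subset\cK(O')$. Hence $\cS(E(U))=\cS(U)$ and $\fA(E(U))=\fA(U)$.
\end{enumerate}
\end{prop}

\begin{proof}
If $u\in\cS(M)$ vanishes on $N$, it vanishes on the diamonds of the curves $\gamma|_{[\epsilon,1-\epsilon]}$, which exhaust $D(\gamma)$. So item 1 follows from Lemma \ref{lem:basic}. Item 2 follows for $O\Subset U^{(n)}$ by induction on $n$, using item 1, additivity and compactness.
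\end{proof}

Fix a globally hyperbolic metric $g_0$ on $M$. Let $\cG$ be the set of smooth Lorentzian metrics all of whose causal vectors are $g_0$-timelike, with the topology of $C^\infty$ convergence on compact sets. These metrics are globally hyperbolic, and every globally hyperbolic metric belongs to such a set \cite{BM}. Being a $G_\delta$ in a Fr\'echet space, $\cG$ is a Baire space.

\begin{thm}\label{thm:generic}
Fix $m,\xi\in\bR$. The metrics $g\in\cG$ for which $\Box_g-m^2-\xi R_g$ has the tube property form a residual subset of $\cG$.
\end{thm}

\begin{proof}
Choose a countable base of relatively compact open sets which is closed under finite unions. For $O,O'$ in it, let $\cU(O,O')$ be the set of $g$ such that every $u\in\cS(M)$ vanishing on $O$ vanishes on $O'$.

This set is a $G_\delta$. To see it, fix a $g_0$-Cauchy surface $\Sigma$, a compact exhaustion $C_n$ of $\Sigma$, and a dense sequence $f_k$ in $\cD(O')$. Regard the second Cauchy datum as a density, and let $u_{g,d}$ be the solution for the metric $g$ with data $d$. By (\ref{eq:sigma}), $u_{g,d}(f)$ is a $g$-independent pairing of $d$ with the data of $G_gf$. The latter are supported in a fixed compact set and depend continuously on $g$ in $C^\infty$, by the energy estimates. Consider the set of $g$ for which there is $d$ with
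\[
 \supp d\subset C_n,\quad\|d\|_{H^{1/2}\oplus H^{-1/2}}\le n,\quad
 u_{g,d}|_O=0,\quad u_{g,d}(f_k)=1 .
\]
It is closed, by weak compactness of the ball. The union of these sets over $n$ and $k$ is the complement of $\cU(O,O')$.

A $G_\delta$ is residual in the interior of its closure. So all $g$ outside a meagre set satisfy, for all $O,O'$ in the base,
\begin{equation}\label{eq:baire}
 g\in\operatorname{int}\overline{\cU(O,O')}\ \Longrightarrow\ g\in\cU(O,O').
\end{equation}
Take such a $g$ and $u\in\cS(M)$. We verify (a) for $Y=M\setminus\supp u$. Choose coordinates $y$ centred at $x$ with $y^1=\rho-\rho(x)$, and put $\psi=y^1+|y|^2$. For small $r$, $d\psi$ is spacelike on $Q=\{|y|\le r\}$, and the compact set $Q_-=Q\cap\{y^1\le-r^2/2\}$ lies in $Y$. Choose base sets with $Q_-\subset O\subset Y$ and $x\in O'\subset Q\cap\{\psi<r^2/2\}$.

Suppose that $g'\in\cG$ has polynomial coefficients near $Q$ and that $d\psi$ is $g'$-spacelike on $Q$. Let $v$ be a solution for $g'$ which vanishes on $O$. Since $\psi>r^2/2$ on $\partial Q\setminus Q_-$, a minimum of $\psi$ on $Q\cap\supp v$ with value below $r^2/2$ would lie in the interior of $Q$. Holmgren's theorem excludes this. So $g'\in\cU(O,O')$.

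The condition on $d\psi$ defines an open neighbourhood of $g$. Metrics with polynomial coefficients near $Q$ are dense in it, by polynomial approximation and a cutoff. Now (\ref{eq:baire}) shows that $u$ vanishes on $O'$, so $x\in Y$.
\end{proof}

\section{Reconstruction of the envelope}\label{sec:lab}

We say that \emph{light rays separate points} if for any $x\ne y$ some null geodesic through $x$ misses $y$. This is always so when the Cauchy surfaces are not compact. For if all null geodesics through $x$ pass through, say, $y\in J^+(x)\setminus\{x\}$, then $\partial J^+(x)$ lies in $J^+(x)\cap J^-(y)$ and is compact. Its projection along a timelike vector field to a Cauchy surface is then open and compact.

\begin{thm}\label{thm:extend}
Assume that both models have the tube property and that light rays separate points in both. Let $(F,\theta)$ be an isomorphism of the nets over $U_1$ and $U_2$. Then $F$ extends to a conformal diffeomorphism $\overline F:E(U_1)\to E(U_2)$ with $\overline F^*\fm_2=\fm_1$, and $(\overline F,\theta)$ is an isomorphism of the nets over the envelopes. Under the hypotheses of Corollary \ref{kor:metric}, $\overline F$ is an isometry.
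\end{thm}

We keep these assumptions throughout the section. By Theorem \ref{thm:rigid} we may identify $U_1$ and $U_2$ with one manifold $U$, on which the two metrics have the same future cones. Let $S$ be the map of Proposition \ref{prop:linear}.

For $x\in M_1$ and $y\in M_2$ write $x\rightsquigarrow y$ if for every neighbourhood $O'$ of $y$ there is a neighbourhood $O$ of $x$ with
\[
 \cK_1(O)\subset\cS_1(U),\qquad S\cK_1(O)\subset\cK_2(O').
\]
Define $y\rightsquigarrow x$ in the same way with $S^{-1}$, and write $x\sim y$ if both hold. We will show that $\sim$ is the graph of the desired extension.

Fix a timelike curve $\gamma$ in $U$ which is short in $M_1$. By Theorem \ref{thm:rigid}.3 and (S2), every such curve is echo-free in $M_2$. Fix $0<a<b<1$ and put
\[
 p=\gamma(a),\qquad q=\gamma(b),\qquad
 \bS_j=\partial J_j^+(p)\cap\partial J_j^-(q)\subset D_j(\gamma).
\]
Points $p',q'$ close to $p,q$ are joined by a timelike curve in $U$ which is short in $M_1$. Apply Proposition \ref{prop:tube}.1 in both models, with a set $N\Subset U$ contained in both diamonds. This gives
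\begin{equation}\label{eq:diamonds}
 S\,\cK_1\bigl(I_1(p',q')\bigr)=\cK_2\bigl(I_2(p',q')\bigr).
\end{equation}
A null geodesic through $p$ meets $\bS_j$ at most once. Otherwise its segment between two points of $\partial J_j^-(q)$ would continue without a corner to $q$, and there would be an echo. The same holds for null geodesics through $q$.

For $z\in\partial J_j^+(p)\setminus\{p\}$ let $\Lambda_p(z)$ be the set of directions at $p$ of the null geodesics joining $p$ and $z$. It is nonempty and compact. Define $\Lambda_q$ likewise on $\partial J_j^-(q)\setminus\{q\}$. The next lemma is proved in the Appendix.

\begin{lem}\label{lem:move}
Let $z_j\in\partial J_j^+(p)\setminus\{p\}$ for $j=1,2$, with $\Lambda_p(z_2)\not\subset\Lambda_p(z_1)$. Then there are points $p'$ arbitrarily close to $p$ with $z_2\in I_2^+(p')$ and $z_1\notin J_1^+(p')$. The same holds with the indices exchanged, and at $q$ with the time orientation reversed.
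\end{lem}

The central step is to show that $S$ sends solutions localized near a point to solutions localized near a point.

\begin{lem}\label{lem:point}
Let $x\in\bS_1$ with $\Lambda_p(x)=\{\ell\}$ and $\Lambda_q(x)=\{\ell'\}$. Then there is $y\in\bS_2$ such that $x\rightsquigarrow y$, $\ell\in\Lambda_p(y)$, $\ell'\in\Lambda_q(y)$, and at least one of $\Lambda_p(y)$, $\Lambda_q(y)$ has only one element. The same holds with the indices exchanged.
\end{lem}

\begin{proof}
The argument uses only (\ref{eq:diamonds}) and the absence of echoes, so it is symmetric in the indices. For neighbourhoods $O\subset D_1(\gamma)$ of $x$ put
\[
 Z_O=\overline{\bigcup_{u\in\cK_1(O)}\supp Su},\qquad Z=\bigcap_OZ_O .
\]
A compact curve which misses $Z$ misses some $Z_O$. So the tube property shows that $M_2\setminus Z$ is saturated. For $p',q'$ close to $p,q$, equation (\ref{eq:diamonds}) and Lemma \ref{lem:basic}.1 give two constraints:
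\begin{itemize}
\item[(i)] If $x\notin J_1^+(p')\cup J_1^-(q')$, then $Z_O\cap I_2(p',q')=\emptyset$ for small $O$.
\item[(ii)] If $x\in I_1(p',q')$, then $Z_O\subset J_2^+(p')\cup J_2^-(q')$ for small $O$.
\end{itemize}
Indeed, $\cK_1(O)$ is $\sigma$-orthogonal to $\cK_1(I_1(p',q'))$ in the first case and contained in it in the second.

\emph{Step 1: $Z\cap\bS_2$ has at most one point.} Let $y\in\bS_2$ with $\ell\notin\Lambda_p(y)$. Two applications of Lemma \ref{lem:move} give $p'$ and $p''$ with
\[
 y\in I_2^+(p'),\quad x\notin J_1^+(p'),\qquad
 x\in I_1^+(p''),\quad y\notin J_2^+(p'').
\]
Let $y'$ be a point of $Z$ in the neighbourhood $I_2^+(p')\setminus(J_2^+(p'')\cup\{q\})$ of $y$. Apply (ii) to $(p'',\gamma(b+\epsilon))$ and (i) to $(p',\gamma(b-\epsilon))$, and let $\epsilon\downarrow0$. We get $y'\in\partial J_2^-(q)$. If $\Lambda_q(y')\ne\{\ell'\}$, Lemma \ref{lem:move} gives $q'$ with $y'\in I_2^-(q')$ and $x\notin J_1^-(q')$, which contradicts (i) for $(p',q')$.

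So near $y$ the set $Z$ lies on the null geodesic through $q$ with direction $\ell'$. By Lemma \ref{lem:sat}, $y\notin Z$. Together with the time-reversed argument, this shows that each $y\in Z\cap\bS_2$ satisfies $\ell\in\Lambda_p(y)$ and $\ell'\in\Lambda_q(y)$. There is at most one such point. If both $\Lambda_p(y)$ and $\Lambda_q(y)$ had a further element, Lemma \ref{lem:move} at $p$ and at $q$ would contradict (i).

\emph{Step 2: localization.} Consider the closed sets
\begin{align*}
 Y_+^\epsilon&=J_2^+(\gamma(a-\epsilon))\setminus I_2^-(\gamma(b-\epsilon)),\\
 Y_-^\epsilon&=J_2^-(\gamma(b+\epsilon))\setminus I_2^+(\gamma(a+\epsilon)).
\end{align*}
Their intersection is compact and decreases to $\bS_2$ as $\epsilon\downarrow0$. Let $O'$ be any relatively compact open set containing $Z\cap\bS_2$. By compactness there are $\epsilon$ and $O$ with $Z_O\cap Y_+^\epsilon\cap Y_-^\epsilon\subset O'$. Apply (ii) to $(\gamma(a-\epsilon),\gamma(b+\epsilon))$ and (i) to $(\gamma(a+\epsilon),\gamma(b-\epsilon))$. After shrinking $O$ we obtain $Z_O\subset Y_+^\epsilon\cup Y_-^\epsilon$.

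The closed sets $A_\pm=(Z_O\cap Y_\pm^\epsilon)\setminus O'$ are thus disjoint and cover $Z_O\setminus O'$. Choose a smooth $\chi$ equal to $1$ near $A_+$ and to $0$ near $A_-$. For $w=Su$ with $u\in\cK_1(O)$, the distribution $f=P_2(\chi w)$ is supported in $O'$. The support of $\chi w$ lies in the causal future of a compact set, and that of $(1-\chi)w$ in the causal past of one. Hence $\chi w=G_2^+f$ and $(1-\chi)w=-G_2^-f$, so that
\[
 w=G_2f,\qquad\supp w\subset J_2(\overline{O'}).
\]
If $Z\cap\bS_2$ were empty, we could take $O'=\emptyset$, contradicting the injectivity of $S$. So $Z\cap\bS_2=\{y\}$. As $O'$ shrinks to $y$, the data of $w$ on a Cauchy surface through $y$ are confined to an arbitrarily small neighbourhood of $y$. By Lemma \ref{lem:basic}.2 this means $x\rightsquigarrow y$.
\end{proof}

\begin{prop}\label{prop:match}
Each point of $D_1(\gamma)$ is related by $\sim$ to a point of $D_2(\gamma)$, and vice versa.
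\end{prop}

\begin{proof}
Points of $\gamma$ are related to themselves. Any other point $z\in D_j(\gamma)$ lies in $\bS_j$ if we take for $a$ the last parameter with $\gamma(a)\le z$ and for $b$ the first with $z\le\gamma(b)$. So fix $a$ and $b$.

Since $\gamma$ is short in $M_1$, each $x\in\bS_1$ is joined to $p$ by exactly one null geodesic. Each future null geodesic from $p$ leaves $I_1^-(q)$, and it does so at a point of $\bS_1$. Thus $\Lambda_p$ is a bijection from $\bS_1$ to the sphere of null directions at $p$. The same holds at $q$.

Lemma \ref{lem:point} defines a map $\phi:\bS_1\to\bS_2$ with $x\rightsquigarrow\phi(x)$. Let $y\in\bS_2$. Since a null geodesic through $p$ or $q$ meets $\bS_2$ at most once, $\Lambda_p$ maps $\phi^{-1}(y)$ bijectively onto $\Lambda_p(y)$, and $\Lambda_q$ maps it bijectively onto $\Lambda_q(y)$. So $\phi$ is surjective, and by Lemma \ref{lem:point} these three sets have exactly one element. We may therefore apply the lemma to $y$, with the indices exchanged. It gives $y\rightsquigarrow x$ for the point $x\in\bS_1$ with $\Lambda_p(x)=\Lambda_p(y)$, and this point is $\phi^{-1}(y)$.
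\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:extend}]
Suppose that $x_n\sim y_n$ and $x\sim y$, and that $x_n\to x$ and $y_n\to\tilde y$. We claim that $\tilde y=y$. Let $C$ be a compact neighbourhood of $y$ in a Cauchy surface through $y$. There is a neighbourhood $O$ of $x$ with $S\cK_1(O)\subset\cK_2(C)$. For large $n$ we have $x_n\in O$, so $y_n$ has a neighbourhood $O_n$ with
\[
 \cK_2(O_n)\subset S\cK_1(O)\subset\cK_2(C).
\]
By (S1) and (S3), $\cK_2(O_n)$ contains a solution which is singular along every null geodesic through $y_n$. For instance, take the data $(0,|z|\chi(z))$ in coordinates centred at $y_n$ on a Cauchy surface, with a cutoff $\chi$. All these geodesics must therefore meet $C$, and in the limit so do all null geodesics through $\tilde y$. Since $C$ is arbitrary, they pass through $y$. Light rays separate points, so $\tilde y=y$. The same claim holds with the models exchanged.

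Constant sequences show that $\sim$ is the graph of a bijection $\overline F$ between subsets of $M_1$ and $M_2$. It extends $F$. By Proposition \ref{prop:match} it maps $D_1(\gamma)$ onto $D_2(\gamma)$ for each short $\gamma$ in $U_1$. Diamonds are relatively compact, so the claim shows that this restriction is a homeomorphism. By Lemma \ref{lem:sat}(b), $D_2(\gamma)\subset E(U_2)$. Hence $\overline F$ maps the connected set $U_1^{(1)}$ homeomorphically onto an open set between $U_2$ and $E(U_2)$.

For $O\Subset U_1^{(1)}$, the definition of $\sim$, additivity and Proposition \ref{prop:tube}.2 give $S\cK_1(O)=\cK_2(\overline F(O))$. Therefore $\theta(\cR_1(O))=\cR_2(\overline F(O))$. So $(\overline F,\theta)$ is an isomorphism of the nets over the enlarged sets. By Proposition \ref{prop:tube}.2 the map $S$, and thus the relation $\sim$, are unchanged.

We can now iterate, and find that $\overline F$ maps $E(U_1)$ into $E(U_2)$. By symmetry $\overline F^{-1}$ maps $E(U_2)$ into $E(U_1)$. Hence $(\overline F,\theta)$ is an isomorphism over the envelopes, and Theorem \ref{thm:rigid} gives the remaining assertions.
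\end{proof}

The hypothesis of Theorem \ref{thm:extend} can be checked on correlations alone.

\begin{kor}\label{kor:twopoint}
Let the models be as in Theorem \ref{thm:extend}. Let $F:U_1\to U_2$ be a diffeomorphism of connected open sets which carries the two-point function of $\omega_1$ on $U_1\times U_1$ to that of $\omega_2$ on $U_2\times U_2$. Then $F$ extends to a conformal diffeomorphism $E(U_1)\to E(U_2)$ which preserves $\fm$.
\end{kor}

\begin{proof}
For $f\in\cD(U_1)$ let $f'\,d\mathrm{vol}_2$ be the push-forward of $f\,d\mathrm{vol}_1$. The map $G_1f\mapsto G_2f'$ preserves complex scalar products. It extends to a unitary between the closed complex spans of $\cS_1(U_1)$ and $\cS_2(U_2)$. The Fock space over such a span is a tensor factor of the full Fock space, and $\fA_j(U_j)$ acts on this factor only. Second quantization therefore gives an isomorphism $\theta$ as in Theorem \ref{thm:extend}.
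\end{proof}

\section{Conclusions}\label{sec:concl}

For the scalar field, the information contained in the net is exactly the time-oriented conformal structure together with the tensor $\fm$. This settles both of Keyl's questions for this model, if the observer is allowed a laboratory of positive width. When $\fm=m^2g$ with $m>0$, the algebras in the laboratory determine its acceleration without any reference state. Under the assumptions of Theorem \ref{thm:extend} they determine the metric of the whole envelope, and so do the field correlations in a single quasi-free Hadamard state. The classification also shows that translations along a worldline, which are completely positive maps in \cite{Keyl}, can act by isomorphisms of the laboratory net only if there is a conformal symmetry preserving $\fm$.

Positive width matters for rigidity. The algebras which \cite[Sec.~8]{Keyl} associates with an inertial worldline in Minkowski space are invariant under an independent change of sign in each angular momentum sector, and most of these automorphisms are not geometric.

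We have not decided whether it suffices in Theorem \ref{thm:extend} to assume the tube property for one of the two models. Interacting fields are also outside the present method. Lemma \ref{lem:cantor} only uses the regularity of the time-zero fields, but Proposition \ref{prop:weyl} relies on the linearity of the field equation.

\appendix

\section{Proofs of the causal lemmas}

In a convex normal neighbourhood put $\Gamma(z,x)=g(\exp_z^{-1}x,\exp_z^{-1}x)$. This function is symmetric, and its differential in the first variable is $-2g(\exp_z^{-1}x,\cdot)$.

\begin{proof}[Proof of Lemma \ref{lem:sat}]
(a)$\Rightarrow$(b). Let $\gamma$ be an echo-free curve in $Y$. On the compact set $Q=J^+(\gamma(0))\cap J^-(\gamma(1))$ define
\[
 a(x)=\max\{s\mid\gamma(s)\le x\},\qquad b(x)=\min\{s\mid x\le\gamma(s)\}.
\]
The causal relation is closed, so $a(1-b)$ is upper semicontinuous. It is positive exactly on $D(\gamma)$. If $D(\gamma)\not\subset Y$, it attains its maximum over $Q\setminus Y$ at some $x_0\in D(\gamma)$. This point is not on $\gamma$, so $0<a_0<b_0<1$ for $a_0=a(x_0)$ and $b_0=b(x_0)$. There are null geodesics $c$ from $\gamma(a_0)$ to $x_0$ and $c'$ from $x_0$ to $\gamma(b_0)$. Their future tangents $k,k'$ at $x_0$ are not parallel, since $\gamma$ is echo-free.

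Embed $c$ in a smooth family of null geodesics $c_s$ with $c_s(0)=\gamma(s)$. Let $z(s)=c_s(r)$, where $c(r)$ lies slightly before $x_0$. Along a variation through null geodesics the scalar product of the variation field with the tangent is constant. Hence $g(\dot z(a_0),\dot c(r))=g(\dot\gamma(a_0),\dot c(0))<0$. By the implicit function theorem, $\Gamma(z(\tilde a(x)),x)=0$ defines a smooth function $\tilde a$ near $x_0$ with $\tilde a(x_0)=a_0$, and $d\tilde a(x_0)$ is a negative multiple of $g(k,\cdot)$. Since $\gamma(\tilde a(x))\le z(\tilde a(x))\le x$, we have $\tilde a\le a$.

In the same way we obtain a smooth $\tilde b\ge b$ with $\tilde b(x_0)=b_0$, such that $d\tilde b(x_0)$ is a negative multiple of $g(k',\cdot)$. Put $\rho=-\tilde a(1-\tilde b)$. Near $x_0$ we have $\rho\ge\rho(x_0)$ on $M\setminus Y$. The covector $d\rho(x_0)$ is dual to the difference of two non-parallel future null vectors, so it is spacelike. By (a), $x_0\in Y$, which is a contradiction.

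(b)$\Rightarrow$(c) is trivial.

(c)$\Rightarrow$(a). Choose a future timelike vector field near $x$ which annihilates $\rho$, and denote its flow by $\varphi_t$. For a small fixed $\delta$ and all $x'$ close to $x$, the curve $\varphi_t(x')$, $|t|\le\delta$, is short and has $x$ in its diamond. It lies in $Y$ if $\rho(x')<\rho(x)$.

For the last assertion use the same argument with any timelike vector field near $y$. The flow lines which meet the given geodesic fill a set of measure zero, so there are flow lines arbitrarily close to $y$ which miss it.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:move}]
Fix a future timelike vector $e$ at $p$, and represent directions by future null vectors $k$ with $g_1(e,k)=-1$. Take $k\in\Lambda_p(z_2)\setminus\Lambda_p(z_1)$. Since $\Lambda_p(z_1)$ is compact, for small $\epsilon>0$ the vector $v=k-\epsilon e$ satisfies
\[
 g(v,k)>0>g(v,k')\qquad\text{for all }k'\in\Lambda_p(z_1).
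\]
These signs are the same for both metrics. Let $\eta$ be a curve with $\eta(0)=p$ and $\dot\eta(0)=v$. We show that $p'=\eta(t)$ has the required properties for small $t>0$.

In $M_2$ take a point $z$ slightly after $p$ on the geodesic with direction $k$. The function $\Gamma(\eta(t),z)$ vanishes at $t=0$ and has negative derivative there. Hence $\eta(t)\ll z\le z_2$.

In $M_1$ suppose that $\eta(t_n)\le z_1$ for a sequence $t_n\downarrow0$. Take a small closed ball around $p$ which lies in a convex normal neighbourhood and does not contain $z_1$. Let $w_n$ be the first point at which a causal curve from $\eta(t_n)$ to $z_1$ meets its boundary. We may assume that $w_n\to w$. Then $\exp_p^{-1}w$ is future causal and $w\le z_1$. Since $z_1\notin I_1^+(p)$, the direction of $\exp_p^{-1}w$ belongs to $\Lambda_p(z_1)$, and $w_n\notin I_1^+(p)$. So for large $n$
\[
 \Gamma(\eta(t_n),w_n)\le0\le\Gamma(p,w_n).
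\]
Subtracting, dividing by $t_n$ and passing to the limit gives $g(v,\exp_p^{-1}w)\ge0$. This contradicts the choice of $v$.
\end{proof}

\end{document}
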